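# Characterizing Profunctors as Cartesian Bicategories and as Cartesian Double Categories

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the bicategories and the double categories of profunctors internal to a finitely complete category. A bicategory is of this form exactly when it is Cartesian, comonads on its unit have Eilenberg-Moore objects, monads have Eilenberg-Moore objects that are also Kleisli objects, and every object is monadic over an object that is comonadic over the unit. When the bicategory has finite products, the condition on Kleisli objects is automatic. This gives a characterization of profunctors in an elementary topos that mentions no colimits. We also disprove the two conjectures that Aleiferi proposed as a route to the double-categorical theorem.

# 1 Introduction

Carboni and Walters [CW87] used locally ordered Cartesian bicategories to axiomatize relations and ordered ideals. When Carboni, Kelly, Walters, and Wood extended the notion to all bicategories in [CKWW08], they named two further examples that it was meant to characterize: spans in a finitely complete category, and profunctors in an elementary topos. Lack, Walters, and Wood settled the first in [LWW10]. Aleiferi [Ale18] then moved the subject to double categories and posed the problem of characterizing the double category of internal profunctors, together with two conjectures intended to solve it. To our knowledge, the problem for profunctors has remained open in both settings.

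Several neighbouring results are known. Bicategories of modules were characterized by Street [Str81] and by Carboni, Kasangian, and Walters [CKW87], and there are refinements for equipments and virtual double categories by Garner and Shulman [GS16] and by Kawase [Kaw25]. These results either assume that composition preserves local colimits or do not require composites at all, and they do not say when the base consists of spans. The condition that Eilenberg-Moore objects be Kleisli objects goes back to Wood [Woo85], and was put in double-categorical form by Schultz [Sch15]. Double categories of relations were characterized in [Lam22] and [HN23], and 2-categories of internal categories in [Bou10].

Our starting point is that diagrams on an internal category $C$ are monadic over $\mathcal E/C_0$, which is comonadic over $\mathcal E$. We prove that a Cartesian bicategory with unit $I$ is biequivalent to some $\mathbf{Prof}(\mathcal E)$ if and only if:

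i. every comonad on $I$ has an Eilenberg-Moore object;

ii. every monad has an Eilenberg-Moore object which is also its Kleisli object;

iii. every object is monadic over an object that is comonadic over $I$.

The category $\mathcal E$ is recovered as the category of arrows $I\to I$. Its pullbacks, the Frobenius and Beck-Chevalley conditions, and the coequalizers that compose profunctors are all consequences of the axioms.

If the bicategory has finite products, the Kleisli half of ii can be deleted. The reason is a theorem of independent interest: in a Cartesian bicategory with finite products and Eilenberg-Moore objects for monads, composition preserves finite local colimits as soon as every object is monadic over an object with a dual.

For double categories one more axiom is needed, because the horizontal bicategory does not determine the vertical arrows. We give that axiom and show that none of the four can be omitted.

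We use the formal theory of monads [Str72], Beck's monadicity theorem, and the basic theory of fibrant double categories [Shu08]. The paper is organized as follows.

Section 2 reviews Cartesian bicategories and modules, and checks that profunctors satisfy the axioms. Section 3 shows that the objects comonadic over $I$ form a bicategory of spans. Section 4 proves the theorem on local colimits. Section 5 contains the characterization theorems and the counterexamples. In the conclusion we compare the two settings.

# 2 Cartesian Bicategories and Modules

## 2.1 Cartesian Bicategories

We write composition by juxtaposition, from right to left, and suppress associativity and unit constraints. A **map** is an arrow $f$ with a right adjoint $f^*$. Limits in a bicategory are understood up to equivalence.

Recall from [CKWW08] that in a **Cartesian bicategory** $\mathcal B$, the bicategory $\mathbf{Map}(\mathcal B)$ has finite products. We write $p,r$ for the projections, $d$ for the diagonals, and $t_A:A\to I$ for the maps to the terminal object. Each hom-category has finite products $\wedge,\top$, and
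$$R\otimes S=p^*Rp\wedge r^*Sr$$
defines a pseudofunctor. Its constraint $(R'\otimes S')(R\otimes S)\to R'R\otimes S'S$ is the 2-cell induced by the projections. The identity $1_I$ is terminal in $\mathcal B(I,I)$. It is proved in [CKWW08] that $\otimes$ makes $\mathcal B$ symmetric monoidal and restricts to the product on maps.

Precomposition with a map and postcomposition with a right adjoint preserve local limits. Hence $t_A$ is terminal in $\mathcal B(A,I)$ and $t_A^*$ is terminal in $\mathcal B(I,A)$. We call the arrows $I\to I$ **scalars**.

**Lemma 2.1.1.** *For arrows $P:I\to X$, $M:W\to X$ and $L:W'\to W$ in a Cartesian bicategory, the canonical 2-cell*
$$(M\wedge Pt_W)L\longrightarrow ML\wedge Pt_{W'}$$
*is invertible.*

*Proof.* Take $W$, with projections $1_W$ and $t_W$, as the product $W\otimes I$, and likewise for $W'$. Then $M\otimes P=p^*M\wedge r^*Pt_W$ and $L\otimes 1_I=L$. The invertible constraint of $\otimes$ becomes the canonical 2-cell
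$$(p^*M\wedge r^*Pt_W)L\longrightarrow p^*ML\wedge r^*Pt_{W'}.$$
Postcompose with $d^*$, which preserves products and satisfies $d^*p^*\cong 1\cong d^*r^*$. ∎

An object $A$ **has a dual** if there are arrows $u:I\to A^\circ\otimes A$ and $c:A\otimes A^\circ\to I$ with
$$(c\otimes A)(A\otimes u)\cong 1_A,\qquad (A^\circ\otimes c)(u\otimes A^\circ)\cong 1_{A^\circ}.$$
In that case $M\mapsto M^\flat=c(M\otimes A^\circ)$ is an equivalence $\mathcal B(W,A)\to\mathcal B(W\otimes A^\circ,I)$, with inverse $N\mapsto(N\otimes A)(W\otimes u)$. If $A'$ also has a dual and $S:A\to A'$, put $S^\circ=(A^\circ\otimes S^\flat)(u\otimes A'^\circ)$. Then
$$(SML)^\flat\cong M^\flat(L\otimes S^\circ),\tag{1}$$
naturally in $M$.

## 2.2 Modules over Monads

**Definition 2.2.1.** Let $k:X\to A$ be a map in a bicategory $\mathcal B$.

i. The arrow $k^*$ is **monadic** if each functor $k^*(-):\mathcal B(W,A)\to\mathcal B(W,X)$ is monadic. We then say that $A$ is **monadic over** $X$.

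ii. The map $k$ is **comonadic** if each functor $k(-):\mathcal B(W,X)\to\mathcal B(W,A)$ is comonadic.

iii. The map $k$ is **exact** if $k^*$ is monadic and each functor $(-)k:\mathcal B(A,Z)\to\mathcal B(X,Z)$ is monadic.

Thus $k$ is exact when it makes $A$ both the Eilenberg-Moore object and the Kleisli object of the monad $k^*k$. Every map $k$ has a reflexive **canonical fork**
$$kk^*kk^*\rightrightarrows kk^*\longrightarrow 1_A,\tag{2}$$
which is split by postcomposition with $k^*$. If $k^*$ is monadic, (2) is therefore a coequalizer, and it remains one after precomposition with any arrow. Postcomposition is the main difficulty of this paper.

A bicategory $\mathcal F$ **has tensor products of modules** if, for every monad $T$, right $T$-module $N$ and left $T$-module $M$, the pair $NTM\rightrightarrows NM$ has a coequalizer preserved by composition on both sides. These are the only colimits used in constructing the bicategory $\mathbf{Mod}(\mathcal F)$ of monads and bimodules, or its double-categorical version [Shu08].

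The next lemma is the standard recognition argument of [CKW87], with its use of colimits made explicit.

**Lemma 2.2.2.** *Let $\mathcal F$ be a full sub-bicategory of $\mathcal B$. Suppose that:*

i. *every monad in $\mathcal F$ is induced by an exact map $k:X\to K$;*

ii. *every object of $\mathcal B$ is monadic over an object of $\mathcal F$;*

iii. *for each such $k$, and all $M:W\to K$ and $N:K\to Z$ with $W,Z$ in $\mathcal F$, the functor $N(-)M$ sends (2) to a coequalizer.*

*Then $\mathcal F$ has tensor products of modules and $\mathcal B\simeq\mathbf{Mod}(\mathcal F)$.*

*Proof.* Choose an exact map $k_T$, with codomain $K_T$, for each monad $T$ in $\mathcal F$. Up to isomorphism, every left $T$-module is some $k_T^*M$ and every right $T$-module is some $Nk_T$. By iii their tensor product exists and is $NM$. Composing the fork in iii with an arrow of $\mathcal F$ gives another fork of the same kind, so this coequalizer is preserved.

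Using the Eilenberg-Moore property and then the Kleisli property, we see that
$$\Phi(M)=k_{T'}^*Mk_T$$
is an equivalence from $\mathcal B(K_T,K_{T'})$ to the category of bimodules from $T$ to $T'$. It sends the identity of $K_T$ to $T$. The counits give associative and unital 2-cells $\Phi(N)\Phi(M)\to\Phi(NM)$, and by iii these exhibit $\Phi(NM)$ as the tensor product. So $\Phi$ is a biequivalence from the full sub-bicategory on the objects $K_T$ to $\mathbf{Mod}(\mathcal F)$. By ii and uniqueness of Eilenberg-Moore objects, every object is equivalent to some $K_T$. ∎

## 2.3 Internal Profunctors

Let $\mathcal E$ have finite limits. We use generalized elements in $\mathcal E$ freely. A monad in $\mathbf{Span}(\mathcal E)$ is an internal category, and a bimodule is an internal profunctor. We first determine when these can be composed.

**Definition 2.3.1.** The category $\mathcal E$ has **stable components** if, for each internal category $C$, the pair $\mathrm{dom},\mathrm{cod}:C_1\rightrightarrows C_0$ has a coequalizer $C_0\to\pi_0C$ which is preserved by pullback along every arrow into $\pi_0C$.

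This holds under the hypothesis of [Ale18], that reflexive coequalizers exist and are preserved by pullback functors.

**Lemma 2.3.2.** *The bicategory $\mathbf{Span}(\mathcal E)$ has tensor products of modules if and only if $\mathcal E$ has stable components.*

*Proof.* The pair $NCM\rightrightarrows NM$ underlies the internal category with objects $(n,m)$ and arrows $(n,f,m):(nf,m)\to(n,fm)$. Composition with a span is a pullback functor followed by a left adjoint. So stable components are sufficient.

Conversely, the tensor product of the terminal modules $C_0\to1$ and $1\to C_0$ is a coequalizer $q:C_0\to z$ of $\mathrm{dom}$ and $\mathrm{cod}$. The span $C_0=C_0\xrightarrow{q}z$ is a right $C$-module. Its tensor product with the terminal left module is the same coequalizer, regarded in $\mathcal E/z$. Pullback along $z'\to z$ is composition with a span, and so preserves it. ∎

For such $\mathcal E$ we have the double category $\mathbb P\mathrm{rof}(\mathcal E)=\mathbb M\mathrm{od}(\mathbb S\mathrm{pan}(\mathcal E))$ of internal categories, functors, and profunctors. Its horizontal bicategory is $\mathbf{Prof}(\mathcal E)$.

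We will use Patterson's theorem [Pat24]: the horizontal bicategory $\mathcal H(\mathbb D)$ of a Cartesian and fibrant double category is a Cartesian bicategory, with tensor and unit given by the finite products of $\mathbb D$.

**Proposition 2.3.3.** *Let $\mathcal E$ have finite limits and stable components. Then $\mathbb P\mathrm{rof}(\mathcal E)$ is Cartesian and fibrant, and $\mathbf{Prof}(\mathcal E)$ is a Cartesian bicategory satisfying conditions i–iii of the introduction.*

*Proof.* Cartesian fillings are given by pullback. Internal categories and profunctors have componentwise finite products, and identities preserve them. The product of two reflexive coequalizers, each preserved by products with any object, is a coequalizer [Joh77, Lemma 0.17]. So composition of profunctors preserves products too. Hence the double category is Cartesian, and Patterson's theorem applies.

A scalar is an object $x$ of $\mathcal E$. A profunctor from $W$ to the discrete category on $x$ is a profunctor $W\to1$ together with an action-invariant arrow from its elements to $x$. This is a coalgebra for $x\times(-)$, which proves i.

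A monad on $C$ is an internal category $C'$ with an identity-on-objects functor $k:C\to C'$. Its left and right modules are the profunctors into and out of $C'$. So $k_*$ is exact, which proves ii. Taking $C$ discrete proves iii. ∎

# 3 Spans

Throughout this section $\mathcal B$ is a Cartesian bicategory in which comonads on $I$ have Eilenberg-Moore objects, and $\mathcal E=\mathcal B(I,I)$. The use of comonadicity to recognize spans comes from [LWW10]. There all comonads have Eilenberg-Moore objects and all maps are comonadic. Here we have only comonads on $I$ to work with.

## 3.1 Basic Objects

**Definition 3.1.1.** An object $X$ is **basic** if $t_X:X\to I$ is comonadic.

For a scalar $x$ and an arrow $L:W\to I$, Lemma 2.1.1 gives $xL\cong L\wedge xt_W$. So composition in $\mathcal E$ is the product, each scalar has a unique comonad structure, and its coalgebras form a slice category. Writing $\Delta x$ for the Eilenberg-Moore object, we have
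$$\mathcal B(W,\Delta x)\simeq\mathcal B(W,I)/xt_W,\tag{3}$$
pseudonaturally in $W$. The forgetful functor is postcomposition with $t=t_{\Delta x}$, and $tt^*\cong x$. In particular, postcomposition with $t_{\Delta x}$ creates colimits. Up to equivalence, the basic objects are the objects $\Delta x$.

For $\varphi:x\to y$, composition with $\varphi t_W$ is a functor $\Sigma_\varphi$ between the slices. By the Yoneda lemma this makes $\Delta:\mathcal E\to\mathcal B$ a pseudofunctor.

The adjunction $(-)t_A^*\dashv(-)t_A$ gives a bijection
$$\mathcal E(t_At_A^*,y)\cong\mathcal B(A,I)(t_A,yt_A),\qquad\varphi\mapsto\bar\varphi.\tag{4}$$
Under (3), the identity of $\Delta x$ is the cofree comparison coalgebra $(t,\overline{1_x})$. Hence $\Delta\varphi$ is $(t,\bar\varphi)$.

**Lemma 3.1.2.** *The category $\mathcal E$ has finite limits, each $\Delta\varphi$ is a map, and $\Delta$ sends pullback squares to squares satisfying the Beck-Chevalley condition.*

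*Proof.* The slices in (3) have binary products because $\mathcal B$ is Cartesian. So $\mathcal B(W,I)$ has pullbacks over each object $yt_W$. The case $W=I$ gives finite limits in $\mathcal E$.

It follows that $\Sigma_\varphi$ has a right adjoint, namely pullback along $\varphi t_W$. Let $P:I\to\Delta y$ correspond to $(x,\varphi)$. The pullback of $M:W\to\Delta y$ is $M\wedge Pt_W$, with its second projection. By Lemma 2.1.1 this commutes with precomposition. The right adjoints are therefore pseudonatural in $W$, and $\Delta\varphi$ is a map.

The functor $(-)t_W$ sends a pullback in $\mathcal E$ to a pullback in $\mathcal B(W,I)$. The Beck-Chevalley condition now follows from the usual one for slice categories. ∎

A pseudofunctor on a category with pullbacks, which sends arrows to maps and satisfies the Beck-Chevalley condition, extends to the bicategory of spans [Her00, Appendix A]. We obtain $\Delta:\mathbf{Span}(\mathcal E)\to\mathcal B$, sending $x\xleftarrow{a}s\xrightarrow{b}y$ to $(\Delta b)(\Delta a)^*$.

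**Lemma 3.1.3.** *The pseudofunctor $\Delta:\mathbf{Span}(\mathcal E)\to\mathcal B$ is locally fully faithful.*

*Proof.* Let $(a,s,b)$ and $(a',s',b')$ be spans from $x$ to $y$, and write $t=t_{\Delta s}$. A 2-cell between their images is, by adjunction, a 2-cell
$$\Delta b\longrightarrow(\Delta b')(\Delta a')^*(\Delta a).$$
Under (3), its domain is $(t,\bar b)$. Its codomain is the pullback of $a't:s't\to xt$ and $\bar a:t\to xt$, mapped to $yt$ through $b't$.

Since $t$ is terminal, such a 2-cell is an arrow $\bar h:t\to s't$ with $(a't)\bar h=\bar a$ and $(b't)\bar h=\bar b$. By (4), this is an arrow $h:s\to s'$ with $a'h=a$ and $b'h=b$. The 2-cell that $\Delta$ assigns to $h$ acts on these pullbacks through $ht$, so it corresponds to $(ht)\overline{1_s}=\bar h$. Thus our bijection is inverse to $\Delta$. ∎

## 3.2 Arrows between Basic Objects

We now assume also that every object is monadic over a basic object.

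**Lemma 3.2.1.** *An arrow $M:A\to\Delta z$ is a map if and only if $t_{\Delta z}M\cong t_A$. Consequently*
$$\mathbf{Map}(\mathcal B)(A,\Delta z)\simeq\mathcal E(t_At_A^*,z),$$
*and $\Delta:\mathcal E\to\mathbf{Map}(\mathcal B)$ preserves finite products.*

*Proof.* The condition is clearly necessary. For the converse we use an adjoint lifting argument. Choose $k:\Delta y\to A$ with $k^*$ monadic. By (3) and (4), $f=Mk$ is isomorphic to some $\Delta\varphi$, so it is a map.

The arrow $f$ is a right $k^*k$-module, so $f^*$ is a left one by taking mates. Thus $f^*\cong k^*N$ for some $N:\Delta z\to A$. The mate $k^*\to f^*M$ of $Mkk^*\to M$ is a morphism of left modules, by the interchange law. It therefore comes from a 2-cell $\eta:1_A\to NM$.

For $H:W\to A$ and $L:W\to\Delta z$, the 2-cell $\eta$ induces a function
$$\operatorname{Hom}(MH,L)\longrightarrow\operatorname{Hom}(H,NL).$$
When $H=kH'$, this is the bijection given by $f\dashv f^*$ and $k\dashv k^*$. A general $H$ is a coequalizer of such arrows, by (2). Postcomposition with $M$ preserves this coequalizer, because $t_{\Delta z}M\cong t_A$ is a left adjoint and $t_{\Delta z}$ reflects colimits. So the function is always bijective, and $M\dashv N$.

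The displayed equivalence now follows from (3) and (4). It is natural in $z$, and its right side preserves finite products. ∎

**Proposition 3.2.2.** *Basic objects have duals, and $\Delta$ is a biequivalence from $\mathbf{Span}(\mathcal E)$ to the full sub-bicategory of basic objects.*

*Proof.* By Lemma 3.2.1, basic objects are closed under $\otimes$, and every map between them comes from $\mathcal E$. Let $X=\Delta x$. The pullback of $d\times x$ and $x\times d$ in $\mathcal E$ is $x$, so Lemma 3.1.2 gives the Frobenius law
$$(d^*\otimes X)(X\otimes d)\cong dd^*\cong(X\otimes d^*)(d\otimes X).$$
As in [CW87], put $u=dt^*$ and $c=td^*$. Then
$$(c\otimes X)(X\otimes u)\cong(t\otimes X)\,dd^*\,(X\otimes t)^*\cong1_X,$$
and similarly on the other side. So $X$ is its own dual.

Let $N:X\to Y$ be any arrow between basic objects, and put $P=(X\otimes N)u:I\to X\otimes Y$. Since $X\otimes Y$ is basic, (3) shows that $P\cong bt_S^*$ for some basic $S$ and some map $b:S\to X\otimes Y$. Therefore
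$$N\cong(c\otimes Y)(X\otimes P)\cong(t\otimes Y)(d\otimes Y)^*(X\otimes b)(X\otimes t_S)^*.$$
Each factor is in the essential image of $\Delta$, so $N$ is too. Lemma 3.1.3 completes the proof. ∎

# 4 Local Colimits

This section is independent of the previous one. We assume that:

i. $\mathcal B$ is a Cartesian bicategory with finite bicategorical products;

ii. every monad has an Eilenberg-Moore object;

iii. every object is monadic over an object with a dual.

The products in i are products in $\mathcal B$ itself, not in $\mathbf{Map}(\mathcal B)$. For ordinary profunctors they are the disjoint unions of categories.

## 4.1 Existence of Local Colimits

**Lemma 4.1.1.** *For each finite category $J$ there is an object $I^J$ with $\mathcal B(W,I^J)\simeq[J,\mathcal B(W,I)]$, pseudonaturally in $W$. The categories $\mathcal B(W,I)$ have finite colimits, preserved by precomposition.*

*Proof.* Suppose that $I^J$ exists. The arrow $t^*:I\to I^J$ is terminal, so it is the constant diagram at $1_I$. Postcomposition with $t^*$ is then the diagonal functor, and postcomposition with $t$ is its left adjoint. Thus colimits of shape $J$ exist and commute with precomposition.

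For discrete $J$, the object $I^J$ is a product, so we have finite sums. For general $J$, diagrams are the algebras for the monad
$$(M_j)_j\longmapsto\Big(\coprod_{i\to j}M_i\Big)_j$$
on families. This monad is pseudonatural in $W$, so it comes from a monad on $I^{\operatorname{ob}J}$. Its Eilenberg-Moore object is $I^J$. ∎

**Lemma 4.1.2.**

1. *Every $\mathcal B(W,A)$ has finite colimits, preserved by precomposition. If $Y$ has a dual and $e^*:A\to Y$ is monadic, then postcomposition with $e^*$ preserves and reflects them.*
2. *For every $H:W\to A$ and every object $L$, the functor $H\otimes(-):\mathcal B(L,I)\to\mathcal B(W\otimes L,A)$ preserves finite colimits.*
3. *In $\mathcal B(I,A)$, the product with any object preserves finite colimits.*

*Proof.* If $Y$ has a dual, then $\mathcal B(W,Y)\simeq\mathcal B(W\otimes Y^\circ,I)$ has finite colimits. By (1), these are preserved by precomposition, and also by postcomposition with any arrow $Y\to Y$. In particular the monad $e^*e$ preserves them, so $e^*$ creates them. This proves 1.

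For 2, precomposition reduces us to $H=1_A$. Up to a symmetry in the domain,
$$\big(e^*(A\otimes S)\big)^\flat\cong S\big((e^*)^\flat\otimes L\big),$$
naturally in $S$. The right side preserves finite colimits in $S$, and both $e^*(-)$ and $(-)^\flat$ reflect them.

For 3, since $e^*$ preserves products, it suffices to treat $A=Y$. Lemma 2.1.1 gives $M\wedge P\cong(1_Y\wedge Pt_Y)M$ for $M,P:I\to Y$. So $(-)\wedge P$ is postcomposition with an arrow $Y\to Y$. ∎

By 3, the initial object of $\mathcal B(I,A)$ is strict, and the subterminal objects form a distributive lattice. The join of subterminal objects $P$ and $P'$ is the pushout $G$ of $P\leftarrow P\wedge P'\to P'$. Indeed, multiplying this pushout by $P$, $P'$ or $P\wedge P'$ returns that same object. Multiplying it by $G$ then shows that the projection $G\wedge G\to G$ is invertible.

## 4.2 Preservation of Local Colimits

Write $V=I^{\{0\to1\}}$, and let $v_0\to v_1$ be the universal 2-cell between the two evaluations $V\to I$. An arrow $I\to V$ is a morphism of scalars. We consider the two subterminal objects
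$$O=(0\to1_I),\qquad\top=(1_I\to1_I)$$
of $\mathcal B(I,V)$. The key step is to realize the 2-cell $O\to\top$ by a single arrow into $V\otimes V$.

**Lemma 4.2.1.** *There is an arrow $Z:I\to V\otimes V$ with $(V\otimes v_0)Z\cong O$ and $(V\otimes v_1)Z\cong\top$.*

*Proof.* Let $Z=p^*O\vee r^*O$. This is the pushout of
$$O\otimes\top\longleftarrow O\otimes O\longrightarrow\top\otimes O.$$
The arrows $v_0$ and $v_1$ have left adjoints, represented by $M\mapsto(M=M)$ and $M\mapsto(0\to M)$. So each scalar $z_{ij}=(v_i\otimes v_j)Z$ is subterminal. The arrows from $O\otimes\top$ and $\top\otimes O$ to $Z$ show that $z_{ij}\cong1_I$ unless $i=j=0$. It remains to prove that $z=z_{00}$ is initial.

The left adjoint of $v_0\otimes v_0$ is $t^*_{V\otimes V}$, so the counit gives $t^*z\le Z$.

Let $Q=I^{\{1\leftarrow0\to2\}}$. The two restrictions $Q\to V$ have left adjoints $f_1,f_2:V\to Q$, represented by
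$$f_1(M_0\to M_1)=(M_1\leftarrow M_0=M_0),\qquad f_2(M_0\to M_1)=(M_0=M_0\to M_1).$$
We have $f_i\top\cong\top$. The objects $O_i=f_iO$ are subterminal, and $O_1\wedge O_2$ is the constant diagram $t_Q^*0$.

The map $f_i\otimes V$ preserves pushouts. Applying it to $t^*z\le Z$ gives
$$t^*z\le p^*O_i\vee r^*O\qquad(i=1,2)$$
in $\mathcal B(I,Q\otimes V)$. By distributivity,
$$t^*z\le p^*(O_1\wedge O_2)\vee r^*O\cong r^*O,$$
where the last step holds because $p^*t_Q^*0\cong r^*t_V^*0\le r^*O$.

Finally, postcompose with the tensor product of the two evaluations at $0$. This sends $t^*z$ to $z$, and $r^*O\cong\top\otimes O$ to $0$. So there is an arrow $z\to0$, and $z$ is initial. ∎

**Lemma 4.2.2.** *There is a functor $\alpha\mapsto\hat\alpha$ from the arrow category of $\mathcal B(W,A)$ to $\mathcal B(W,A\otimes V)$ such that $\alpha$ is naturally isomorphic to*
$$(A\otimes v_0)\hat\alpha\longrightarrow(A\otimes v_1)\hat\alpha.$$

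*Proof.* For $\alpha:M_0\to M_1$, let $\tilde\alpha:W\otimes V\to A$ be the pushout of
$$M_1\otimes v_0\longleftarrow M_0\otimes v_0\longrightarrow M_0\otimes v_1.$$
By Lemma 4.1.2, precomposition preserves this pushout and each $M_i\otimes0$ is initial. Precomposing with $W\otimes O$ therefore gives the pushout of $0\leftarrow0\to M_0$. Precomposing with $W\otimes\top$ gives the pushout of $M_1\leftarrow M_0=M_0$. So $\tilde\alpha(W\otimes-)$ sends $O\to\top$ to $\alpha$.

Put $\hat\alpha=(\tilde\alpha\otimes V)(W\otimes Z)$. Then
$$(A\otimes v_i)\hat\alpha\cong\tilde\alpha\big(W\otimes(V\otimes v_i)Z\big),$$
naturally in $i$ and $\alpha$, and Lemma 4.2.1 gives the result. ∎

**Theorem 4.2.3.** *Under the assumptions of this section, composition preserves finite local colimits in each variable, and every map with a monadic right adjoint is exact. If every object is monadic over an object of a full sub-bicategory $\mathcal F$, then $\mathcal B\simeq\mathbf{Mod}(\mathcal F)$.*

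*Proof.* We must show that every $N:A\to A'$ preserves finite colimits in $\mathcal B(W,A)$. By Lemma 4.1.2, the initial object is $\top\otimes0$, and its image $N\top\otimes0$ is initial.

Let $S$ be a pushout square in $\mathcal B(V\otimes V,I)$ on the span
$$v_1\otimes v_0\longleftarrow v_0\otimes v_0\longrightarrow v_0\otimes v_1.$$
Given any span in $\mathcal B(W,A)$, complete it to a commutative square and apply Lemma 4.2.2 twice. We obtain $H:W\to A\otimes V\otimes V$ such that $(A\otimes S)H$ is, up to isomorphism, a square on the given span. By Lemma 4.1.2 it is a pushout. Pseudofunctoriality of $\otimes$ gives an isomorphism of squares
$$N(A\otimes S)H\cong(A'\otimes S)(N\otimes V\otimes V)H,$$
and the right side is a pushout by the same lemma. So $N$ preserves pushouts.

Now let $k^*$ be monadic. The functor $(-)k$ has the left adjoint $(-)k^*$ and preserves coequalizers. It is conservative, because every $N$ is now the coequalizer of $Nkk^*kk^*\rightrightarrows Nkk^*$. By Beck's theorem it is monadic, so $k$ is exact. The last statement follows from Lemma 2.2.2. ∎

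# 5 Profunctors

## 5.1 A Characterization of Profunctors as Cartesian Bicategories

Without finite bicategorical products we need a different proof that composites are coequalizers. We use the classical reduction of a weighted colimit to a conical colimit over a category of elements. The conical colimits are supplied by the maps $t_A$.

**Lemma 5.1.1.** *Let $\mathcal B$ be a Cartesian bicategory satisfying conditions i–iii of the introduction. Let $k:X\to K$ be exact and let $N:K\to Y$, with $X$ and $Y$ basic. For every $M:W\to K$, the functor $N(-)M$ sends (2) to a coequalizer.*

*Proof.* Since $t_Y$ reflects colimits, we may assume $Y=I$. By Proposition 3.2.2 we identify the sub-bicategory of basic objects with $\mathbf{Span}(\mathcal E)$. Then $k^*k$ is an internal category $C$, and $Nk$ is a right $C$-module with underlying span $C_0\xleftarrow{\pi}F_0\to1$. That is, $Nk=t_{F_0}\pi^*$.

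Let $F$ be its category of elements. It has objects $n\in F_0$ and arrows $(n,f):nf\to n$, for $f$ an arrow of $C$ with codomain $\pi n$. Choose an exact map $l:F_0\to K'$ inducing $F$. By exactness, arrows $K\to K'$ correspond to profunctors from $C$ to $F$.

Let $R:K\to K'$ correspond to the profunctor whose elements from $c$ to $n$ are the pairs $(n,f)$ with $f:c\to\pi n$. Both actions are by composition. As a right $C$-module it is $\pi^*C$, and as a left $F$-module it is $F\pi^*$. Hence
$$l^*R\cong\pi^*k^*,\qquad Rk\cong l\pi^*.\tag{5}$$

The elements from $c$ to $n$ of the profunctor corresponding to $t_{K'}^*N$ are the pairs $(n,n')$ with $\pi n'=c$. The formula $(n,f)\mapsto(n,nf)$ respects both actions. It defines a 2-cell $R\to t_{K'}^*N$, and so a 2-cell
$$\theta:t_{K'}R\longrightarrow N.$$
By (5), $\theta k$ is a 2-cell $t_{F_0}\pi^*\to t_{F_0}\pi^*$. Its transpose under $t_{F_0}\dashv t_{F_0}^*$ sends $n$ first to $(n,1)$ and then to $(n,n)$. This is the unit of the adjunction, so $\theta k$ is invertible. Since $(-)k$ is conservative, $\theta$ is invertible.

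The first isomorphism in (5) shows that the image of (2) under $R(-)M$ is split by $l^*$. As $l^*$ is monadic, that image is a coequalizer. The left adjoint $t_{K'}$ preserves it, and $t_{K'}R\cong N$. ∎

**Theorem 5.1.2.** *For a bicategory $\mathcal B$, the following are equivalent:*

1. *$\mathcal B\simeq\mathbf{Prof}(\mathcal E)$ for some category $\mathcal E$ with finite limits and stable components.*
2. *$\mathcal B$ is Cartesian, every comonad on $I$ has an Eilenberg-Moore object, every monad is induced by an exact map, and every object is monadic over a basic object.*

*In that case $\mathcal E\simeq\mathcal B(I,I)$.*

*Proof.* $(1\Rightarrow2)$ This is Proposition 2.3.3.

$(2\Rightarrow1)$ Put $\mathcal E=\mathcal B(I,I)$. By Lemma 3.1.2 and Proposition 3.2.2, $\mathcal E$ has finite limits and the basic objects form $\mathbf{Span}(\mathcal E)$. By Lemma 5.1.1, we can apply Lemma 2.2.2 to this sub-bicategory. So $\mathbf{Span}(\mathcal E)$ has tensor products of modules and $\mathcal B\simeq\mathbf{Mod}(\mathbf{Span}(\mathcal E))$. Lemma 2.3.2 shows that $\mathcal E$ has stable components. ∎

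Together with Section 4, this gives a characterization in which no colimits appear.

**Theorem 5.1.3.** *For a bicategory $\mathcal B$, the following are equivalent:*

1. *$\mathcal B\simeq\mathbf{Prof}(\mathcal E)$ for some $\mathcal E$ with finite limits, pullback-stable finite colimits, and disjoint sums.*
2. *$\mathcal B$ is Cartesian, has finite bicategorical products, has Eilenberg-Moore objects for all monads and for comonads on $I$, and every object is monadic over a basic object.*

*Proof.* $(1\Rightarrow2)$ A profunctor into a finite sum of internal categories is a family of profunctors into the summands. So finite sums are bicategorical products. The rest is Proposition 2.3.3.

$(2\Rightarrow1)$ Basic objects have duals by Proposition 3.2.2. Hence Theorem 4.2.3 applies, and then Theorem 5.1.2 gives $\mathcal B\simeq\mathbf{Prof}(\mathcal E)$. The category $\mathcal E=\mathcal B(I,I)$ has finite colimits. They are stable because pullback along $\varphi$ is postcomposition with $(\Delta\varphi)^*$.

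In a distributive category, sum injections are monic [CLW93]. The pullback of any two injections maps to the equalizer $w$ of $1\rightrightarrows1+1$. So for disjointness it suffices to prove $w\cong0$. If $a$ has an arrow to $w$, the two injections $a\to a+a$ agree, and so any two parallel arrows out of $a$ agree.

Let $A$ be the bicategorical product of two copies of $I$, and choose $e:\Delta y\to A$ with $e^*$ monadic. Consider $M_1=(1,0)$ and $M_2=(0,1)$ in $\mathcal B(I,A)\simeq\mathcal E\times\mathcal E$, and write $e^*M_i$ as $m_i\to y$. Since $M_1\wedge M_2$ is initial, $m_1\times_ym_2\cong0$. The two arrows from $w\times m_1\times m_2$ to $y$ agree, so this object is initial too.

Applying $t_A$ to the coequalizer $ee^*M_i\to M_i$ shows that $m_i\to t_AM_i\cong1$ is a regular epimorphism. By stability,
$$0\cong w\times m_1\times m_2\longrightarrow w\times m_1\longrightarrow w$$
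are regular epimorphisms. A regular epimorphism out of a strict initial object is invertible, so $w\cong0$. ∎

We can now settle the case named in [CKWW08].

**Corollary 5.1.4.** *A bicategory is biequivalent to $\mathbf{Prof}(\mathcal E)$ for an elementary topos $\mathcal E$ if and only if it satisfies condition 2 of Theorem 5.1.3 and the following condition. For each basic $X$ there are a basic $PX$ and a subterminal arrow $\ni\,:PX\to X$ such that every subterminal arrow $Y\to X$, with $Y$ basic, is isomorphic to $\ni\! f$ for a map $f$ that is unique up to isomorphism.*

*Proof.* Subterminal spans are relations, so the extra condition says that $\mathcal E$ has power objects. A topos has stable finite colimits and disjoint sums. ∎

## 5.2 A Characterization of Profunctors as Cartesian Double Categories

Let $\mathbb D$ be Cartesian and fibrant, and write $f_*\dashv f^*$ for the companion and conjoint of a vertical arrow. We use the one-dimensional universal properties of [Ale18]. A **tabulator** of a horizontal arrow $F$ is a universal cell $U_X\to F$, and it is **strong** if this cell is op-Cartesian. A **Kleisli object** of a monad $(A,T)$ is a universal monad morphism $(k,\kappa):(A,T)\to(K,U_K)$.

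**Definition 5.2.1.** A tabulator $X$ of a scalar is **exact** if it is strong and $(t_X)_*$ is comonadic in $\mathcal H(\mathbb D)$. Such objects $X$ are the **basic objects of $\mathbb D$**. A Kleisli object is **exact** if $\kappa$ is Cartesian and $k_*$ is an exact map in $\mathcal H(\mathbb D)$.

**Theorem 5.2.2.** *A double category $\mathbb D$ is equivalent to $\mathbb P\mathrm{rof}(\mathcal E)$, for some $\mathcal E$ with finite limits and stable components, if and only if it is Cartesian and fibrant and the following hold:*

i. *every scalar has an exact tabulator;*

ii. *every monad has an exact Kleisli object;*

iii. *every object is the exact Kleisli object of a monad on a basic object;*

iv. *if $k:X\to K$ is as in iii, every vertical arrow from a basic object to $K$ factors uniquely through $k$.*

*In that case $\mathcal E\simeq\mathcal H(\mathbb D)(I,I)$.*

*Proof.* In $\mathbb P\mathrm{rof}(\mathcal E)$ the tabulator of a scalar is the discrete category on it, and Kleisli objects are given by identity-on-objects functors. Condition iv follows, and the others follow from Proposition 2.3.3.

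Conversely, $\mathcal H(\mathbb D)$ is Cartesian by Patterson's theorem, and by i–iii it satisfies Theorem 5.1.2. Put $\mathcal E=\mathcal H(\mathbb D)(I,I)$. We use the following criterion from [Shu08]. A double functor between fibrant double categories preserves Cartesian cells, so it is an equivalence once it is an equivalence on vertical categories and on all horizontal hom-categories.

Let $\mathbb S$ be the full sub-double category of basic objects. If $X$ tabulates $x$, vertical arrows $f:A\to X$ correspond to arrows $(t_A)_*t_A^*\to x$ of $\mathcal E$. The arrow corresponding to $f$ is
$$(t_X)_*f_*f^*t_X^*\longrightarrow(t_X)_*t_X^*\cong x,$$
which is also the arrow corresponding to $f_*$ in Lemma 3.2.1. Hence $\mathbb S_0\simeq\mathcal E$, and taking companions agrees with $\Delta$.

For a fibrant double category with vertical pullbacks, the assignment $(a,b)\mapsto b_*a^*$ is a normal oplax double functor out of its double category of spans [Nie12]. It is pseudo when the Beck-Chevalley condition holds [Ale18, Section 5.2]. By Lemma 3.1.2, Proposition 3.2.2 and the criterion, it gives $\mathbb S\mathrm{pan}(\mathcal E)\simeq\mathbb S$.

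For each object $A$, choose $k_A:A_0\to A$ as in iii. We define $\Psi:\mathbb D\to\mathbb M\mathrm{od}(\mathbb S)$. For a horizontal arrow $M$ from $A$ to $B$, let $\Psi M$ be the Cartesian filling $k_B^*M(k_A)_*$, and put $\Psi A=(A_0,\Psi U_A)$. For a vertical arrow $f:A\to B$, condition iv gives a unique $f_0$ with $k_Bf_0=fk_A$.

The monad structures, the actions, and the images of cells are the unique factorizations through these Cartesian fillings. Uniqueness gives the axioms of a normal lax double functor. On horizontal bicategories $\Psi$ is the comparison $\Phi$ of Lemma 2.2.2, so it is pseudo and locally an equivalence.

By the Kleisli property, vertical arrows $A\to B$ correspond to monad morphisms $\Psi A\to(B,U_B)$. By iv, and because $\Psi U_B\to U_B$ is Cartesian, these correspond to monad morphisms $\Psi A\to\Psi B$. So $\Psi$ is fully faithful on vertical arrows.

Finally, let $(X,T)$ be a monad in $\mathbb S$, with Kleisli object $k:X\to K$. By iv, both $k$ and $k_K$ are universal among arrows from basic objects to $K$. Thus $X\cong K_0$ over $K$, and $(X,T)\cong\Psi K$. The criterion gives $\mathbb D\simeq\mathbb M\mathrm{od}(\mathbb S)\simeq\mathbb P\mathrm{rof}(\mathcal E)$. ∎

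**Remark 5.2.3.** If $\mathcal H(\mathbb D)$ has finite bicategorical products, Proposition 3.2.2 and Theorem 4.2.3 allow us to ask only that $\kappa$ be Cartesian and $k^*$ monadic. To restrict to the categories $\mathcal E$ considered in [Ale18], add the requirement that the horizontal hom-categories have reflexive coequalizers preserved by composition.

## 5.3 Counterexamples

In [Ale18] an object is **discrete** if the canonical Frobenius cell and the unit $1\to d^*d_*$ are invertible. A double category is **unit-pure** if every cell $U_A\to U_B$ is of the form $U_f$.

**Example 5.3.1.** Conjecture 6.2.7 of [Ale18] says that the discrete objects of a Cartesian and fibrant double category form a unit-pure double category $\mathbb D\mathrm{isc}(\mathbb D)$.

In $\mathbb P\mathrm{rof}(\mathbf{Set})$, let $J$ be the category with two objects and exactly one arrow between each ordered pair of objects. It is discrete, because all the profunctors involved have singleton values. The two distinct functors $1\to J$ bound a cell $U_1\to U_J$. So the conjecture is false.

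**Example 5.3.2.** Conjecture 6.2.8 concerns a Cartesian and fibrant $\mathbb D$ with local coequalizers preserved by composition. It says that if every monad has a discrete Kleisli object, then $\mathbb D\simeq\mathbb M\mathrm{od}(\mathbb D\mathrm{isc}(\mathbb D))$.

The double category $\mathbb S\mathrm{pan}(\mathbf{Set})$ satisfies these hypotheses: every object is discrete, and the Kleisli object of a category is its set of components. It is unit-pure, while its double category of modules is $\mathbb P\mathrm{rof}(\mathbf{Set})$, which is not. So this conjecture is false too. Since discrete objects have duals, Theorem 4.2.3 provides a valid replacement for horizontal bicategories.

**Example 5.3.3.** Each of the following Cartesian and fibrant double categories fails exactly the indicated condition of Theorem 5.2.2.

i. Take the full sub-double category of $\mathbb P\mathrm{rof}(\mathbf{Set})$ on the categories with one object. Here $t_*t^*\cong1$ for every object, so the scalar $2$ has no strong tabulator.

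ii. Take the full sub-double category of $\mathbb P\mathrm{rof}(\mathbf{Set})$ on the preorders. A nontrivial group, regarded as a monad on $1$, has no exact Kleisli object.

iii. Take preorders, monotone functions, and ordered ideals. The only basic objects are $\varnothing$ and $1$.

iv. Take categories and profunctors, with **semifunctors** as vertical arrows. These preserve composition but need not preserve identities. A cell is a family $\alpha:M(a,b)\to N(fa,gb)$ with $\alpha(vmu)=g(v)\alpha(m)f(u)$. The Cartesian filling consists of the elements $n$ with $g(1)\,n\,f(1)=n$. Products, tabulators of scalars, Kleisli objects, and the horizontal bicategory are the usual ones. But a monoid with a nontrivial idempotent receives more than one semifunctor from $1$, while its set of objects receives only one.

# 6 Conclusion

## 6.1 A Comparison Between the Two Characterizations

The bicategory $\mathbf{Prof}(\mathcal E)$ determines $\mathcal E$ as its category of scalars, and Theorem 5.1.2 recognizes it from Eilenberg-Moore and Kleisli objects. The double category needs the further condition iv of Theorem 5.2.2. The example of semifunctors shows why: two Cartesian and fibrant double categories can share their objects, horizontal bicategory, products, and Kleisli objects without being equivalent. Condition iv is what selects the functors among the possible vertical arrows.

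One question remains. Theorem 5.1.3 derives the Kleisli property from the Eilenberg-Moore property, but its proof uses finite bicategorical products to build the objects $V$ and $Q$. We do not know whether the Kleisli property can be omitted from Theorem 5.1.2 without them.
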